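\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mpi}{m_\pi}
\newcommand{\fpi}{f_\pi}
\begin{document}

\title{Nucleons at Finite Temperature:\\ Second Order in the Pion Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nucleon pole in a heat bath of pions is calculated to second order in
the pion density, using chiral counting at two loops. Without the $\Delta$,
this completes the mass shift and damping rate through sixth order in $T$ and
$\mpi$, with no parameters beyond those of pion-nucleon scattering. For
massless pions the result is obtained in closed form. The mass shift has no
$T^5$ term, and its $T^6\ln T$ term is fixed by $g_A$, $\fpi$ and $m_N$. With
the $\Delta$, the expansion is completed through fifth order. Our expressions
reproduce the known double chiral logarithm of the vacuum nucleon mass, and
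show the cancellations required at large $N_c$.
\end{abstract}

\section{Introduction}

A nucleon in a hot pion gas scatters repeatedly, and the pole of its
propagator moves. The real part of the displacement is a mass shift, and the
imaginary part gives a damping rate. Both enter the description of the hadronic
stage of heavy-ion collisions.

Leutwyler and Smilga \cite{LS} obtained them to first order in the pion
density from the empirical forward amplitude. Eletsky and Ioffe \cite{EI}
extended this to a moving nucleon. Kacir and Zahed \cite{KZ} used chiral
tree amplitudes, without and with the $\Delta$, and Bedaque \cite{BED} used heavy
baryon chiral perturbation theory at one loop. Hadronic models add
further resonances and dressed propagators \cite{MOD}. A recent review is
\cite{REV}.

The systematic treatments stop at first order in the density. This leaves
their accuracy open, since chiral counting allows corrections of relative
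size $T^2/\fpi^2$ that the forward amplitude does not determine. For the pion
pole, these corrections were worked out by Schenk \cite{SCH}. To our
knowledge, they have not been calculated for the nucleon mass.

This letter supplies them. In section 2, we derive the second virial term for
any $\mpi/T$, which takes the chiral expansion of the pole from fourth to sixth
order. In section 3, we evaluate the full result for massless pions. In section
4, we include the $\Delta$, and in section 5 we take the large $N_c$ limit. Our
conclusions are in section 6. The recoil algebra, a comparison with the
two-loop vacuum mass, and one integral are given in the appendix.

\section{Virial Expansion}

We consider a nucleon at rest in the bath, at zero baryon density and with exact
isospin symmetry. The pion propagator is the vacuum one plus
$2\pi n\,\delta(k_\mu k^\mu-\mpi^2)$, where $n=1/(e^{\omega/T}-1)$.
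We order the pole shift by the number of thermal lines,
\begin{equation}
\Delta m_N-\frac i2\gamma_N=\Omega^{(1)}+\Omega^{(2)}+\dots,\qquad
\Omega^{(1)}=-3\int\!\frac{d^3k}{(2\pi)^3}\,\frac{n}{2\omega}\,{\cal T}(\omega).
\label{vir}
\end{equation}
Here ${\cal T}$ is the isospin averaged forward amplitude in the vacuum, with
${\rm Im}\,{\cal T}=k\sigma_{\rm tot}$ and $k=|\bs k|$. The expression for
$\Omega^{(1)}$ holds to all orders in vacuum loops \cite{LS,MAL}. We need
$\Omega^{(2)}$.

We use Weinberg's stereographic field \cite{W68}, $\phi=\pi/2\fpi$, and set
\[
D=1+\phi^2,\qquad a_\mu=\tau\cdot\partial_\mu\phi/D,\qquad
v_\mu=\tau\cdot(\phi\times\partial_\mu\phi)/D .
\]
With $g=g_A$, the pion Lagrangian and the first two orders of the heavy baryon
Lagrangian \cite{BKKM} are
\begin{align}
{\cal L}&=2\fpi^2\left(\frac{(\partial\phi)^2}{D^2}-\frac{\mpi^2\phi^2}{D}\right)
+N^\dagger\left(i\partial_0-H_1-\frac{O^2}{2m_N}-H_c\right)N,\label{lag}\\
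H_1&=v_0+g\,\bs\sigma\cdot\bs a,\qquad
O=\bs\sigma\cdot(-i\bs\nabla+\bs v)+g\,a_0,\nonumber\\
H_c&=8c_1\mpi^2\phi^2/D-4c_2a_0^2-4c_3(a_0^2-\bs a^2)
-2ic_4\,\bs\sigma\cdot(\bs a\times\bs a),\nonumber
\end{align}
where $\bs a$ and $\bs v$ have components $a_i$ and $v_i$. The operator $O$ is
the odd part of the Dirac Hamiltonian, and its square contains all $1/m_N$ terms.

Let $p$ stand for $T$ or $\mpi$. A graph with $l$ loops and leading vertices is
of order $p^{2l+1}$, and each $O^2$ or $H_c$ adds one power \cite{W91}.
Two thermal lines need two loops. Hence, through order $p^6$,
$\Omega^{(2)}$ follows from (\ref{lag}) with at most one insertion of $O^2$ or
$H_c$. Higher virial terms start at $p^7$.

A thermal line with incoming four-momentum $(x,\bs k)$ carries the measure
\begin{equation}
\int_k=\frac1{16\pi^2\fpi^2}\int_{\mpi}^\infty d\omega\,k\,n
\sum_{x=\pm\omega}\int\frac{d\hat{\bs k}}{4\pi},\qquad I=\int_k1 .
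\end{equation}
For massless pions $I=T^2/48\fpi^2$. The two lines are labelled
$1=(x,\bs k,a)$ and $2=(y,\bs q,b)$, and we write
\begin{gather*}
s=x+y+i0,\quad d=x-y,\quad S=k^2+q^2,\quad B=\frac{k^2q^2}{x^2y^2},\quad
\lambda=\bs k\cdot\bs q,\\
K=\bs\sigma\cdot\bs k,\quad Q=\bs\sigma\cdot\bs q,\quad
KQ=\lambda+L,\quad \tau^a\tau^b=\delta+\eta ,
\end{gather*}
with $L=i\bs\sigma\cdot(\bs k\times\bs q)$ and $\delta=\delta^{ab}$.
The angular averages of $\lambda^2$ and $L^\dagger L$ are $k^2q^2/3$ and
$2k^2q^2/3$. The isospin sums of $\delta^2$ and $\eta^\dagger\eta$ are 3 and 6.
Terms odd in $x$, in $y$, or under reversal of both, integrate to zero.

The vertices are $a_0=-ix\tau^a$, $\bs\sigma\cdot\bs a=iK\tau^a$,
$v_0=d\,\eta$ and $\bs\sigma\cdot\bs v=(Q-K)\eta$. The amplitudes for absorbing
one and two lines through $H_1$, including the last propagator, are therefore
\begin{align}
\psi_1&=\frac{ig}{x}K\tau^a,\nonumber\\
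\psi_2&=\frac1s\left(d\,\eta-\frac{g^2}{x}QK\tau^b\tau^a
-\frac{g^2}{y}KQ\tau^a\tau^b\right)\nonumber\\
&=-\frac{g^2}{xy}(\lambda\delta+L\eta)
+\frac ds\left(\eta-\frac{g^2}{xy}(\lambda\eta+L\delta)\right).\label{psi}
\end{align}
A tilde will denote the hermitian conjugate with $+i0$ left unchanged.

At order $p^3$ the thermal self-energy is $\Sigma(E)=3g^2\int_kk^2/(E+x)$.
It vanishes at $E=0$, with slope $\Sigma'=-3g^2\int_kk^2/x^2$. At order $p^4$
the shift is the tree-level virial term,
\begin{equation}
E_1=\int_k\left(24c_1\mpi^2-12c_2x^2-12c_3\mpi^2
+\frac{3g^2\mpi^4}{2m_Nx^2}\right).\label{E1}
\end{equation}
Solving $E=\Sigma(E)$ shows that $\Omega^{(2)}$ is the sum of $E_1\Sigma'$ and
the irreducible two-loop graphs at $E=0$. These graphs fall into four classes.

\medskip\noindent{\it Tadpoles.}
These come from expanding the factors $1/D$. Closing one thermal line at the
four-pion vertex changes the quadratic Lagrangian to
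$2\fpi^2[(1-6I)(\partial\phi)^2-(1-4I)\mpi^2\phi^2]$. The pion propagator
thus acquires a residue $1+6I$ and a mass $m_T^2=\mpi^2(1+2I)$, which also
enters the Bose factor. Each $a_\mu$ is multiplied by $1-3I$, so the residue
cancels on a line joining two $a$'s. The quartic part of $v_\mu$ averages to zero
by isospin. For the $c_1$ term,
\[
\langle\phi^2/D\rangle=3(1+6I)I(m_T)-15I^2=3I(m_T)+3I^2 .
\]
Both $m_T$ and the condensate ratio $1-2\langle\phi^2/D\rangle$ agree with
\cite{GL}. Altogether the tadpoles replace $E_1$ by
$E_1(m_T)-24c_1\mpi^2I^2$. In the remaining graphs $D=1$.

\medskip\noindent{\it Static graphs.}
A graph with one $v_0$ and two axial vertices is linear in $\bs k$ and vanishes.
The other graphs built from $H_1$ have a two-pion cut and sum to
\begin{equation}
\frac12\int_k\!\int_q s\,\tilde\psi_2\psi_2
=\int_k\!\int_q\left[\frac52g^4Bs+\frac{3d^2}{s}\Big(1+\frac23g^4B\Big)\right].
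\label{static}
\end{equation}
The real part is odd under $(x,y)\to(-x,-y)$, so only $-i\pi\delta(x+y)$
survives from $1/s$.

\medskip\noindent{\it Insertions of $H_c$.}
If the two pions at this vertex contract with each other, it acts as a mass
insertion in the one-loop graph. This cancels the $c_i$ part of $E_1\Sigma'$.
Otherwise the vertex has the form $\alpha\delta+4c_4L\eta$, with $\alpha$ a
scalar. Since the self-energy is a multiple of the unit matrix, we may take its
trace. The vertex then multiplies
\[
\psi_2(1,2)+\tilde\psi_2(-1,-2)+\frac{2g^2}{xy}(\lambda\delta+L\eta).
\]
The three terms have both lines attached before the vertex, both after, and
one on each side. By (\ref{psi}) the structure $\lambda\delta+L\eta$ cancels.
The remaining structures, $\eta$ and $L\delta$, are orthogonal to the vertex.
This class leaves nothing.

\medskip\noindent{\it Recoil.}
The insertions of $O^2/2m_N$ are summed in the appendix, together with the rest
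of $E_1\Sigma'$. They give
\begin{equation}
R=\frac1{m_N}\int_k\!\int_q\left[
\frac{8g^2k^2q^2-6xyS\,(1+\frac23g^4B)}{s^2}
+\mpi^2\big(12g^2-6+4g^4B\big)\right].\label{R}
\end{equation}
The integrand is even under $(x,y)\to(-x,-y)$, so the $\delta'$ part of
$1/s^2$ drops out and $R$ is real. To see that the double pole gives a finite
result, write
\begin{equation}
\frac1{s^2}=-\int_0^\infty dt\,t\,e^{ist}.\label{time}
\end{equation}
The two thermal integrals then factorize. Each term of the numerator contains
$k^2$ or $q^2$, so their product falls at least as $t^{-3/2}t^{-5/2}$, and the
$t$ integral converges.

\medskip
Collecting the four classes, we obtain through order $p^6$
\begin{align}
\Delta m_N^{(2)}={}&2I\mpi^2\frac{\partial E_1}{\partial\mpi^2}-24c_1\mpi^2I^2
\nonumber\\
&+\frac1{32\pi^4\fpi^4m_N}\int_{\mpi}^\infty\! d\omega\int_{\mpi}^\infty\! d\omega'\,
kq\,n(\omega)n(\omega')\bigg[\mpi^2\big(6g^2-3+2g^4B\big)\nonumber\\
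&\qquad+\frac{4g^2k^2q^2(\omega^2+\omega'^2)
+2(k^2+q^2)(3\omega^2\omega'^2+2g^4k^2q^2)}{(\omega^2-\omega'^2)^2}\bigg],
\label{main}\\
\gamma_N^{(2)}={}&\frac3{16\pi^3\fpi^4}\int_{\mpi}^\infty d\omega\,k^2\omega^2
\left(1+\frac{2g^4k^4}{3\omega^4}\right)n^2 ,\label{gam}
\end{align}
where $\omega'=|y|$ and the double pole is taken as a finite part.

Equation (\ref{main}) is our main result. Added to $\Omega^{(1)}$, with
${\cal T}$ taken from data or from chiral perturbation theory at fourth order, it
completes the mass shift through $p^6$. It has no term of order $p^5$ and does not
involve $c_4$. Equation (\ref{gam}) turns $n$ into $n(1+n)$ in the leading elastic
rate. This is the Bose enhancement known from kinetic theory (for baryons in a
pion gas, see \cite{HHSY}). We find that it has no correction at order $p^6$.

For $T\ll\mpi$, set $\omega=\mpi+\epsilon$ and $\omega'=\mpi+\epsilon'$. The
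double integral is dominated by its $g$-independent pole term. Using sum and
difference variables, the finite part is
\[
\int_0^\infty\! d\epsilon\int_0^\infty\! d\epsilon'\,
\frac{\sqrt{\epsilon\epsilon'}\,(\epsilon+\epsilon')}{(\epsilon-\epsilon')^2}\,
e^{-(\epsilon+\epsilon')/T}=-\frac{\pi T^2}{4}.
\]
Also $E_1\simeq-6\fpi^2I\,{\cal T}(\mpi)$, and the mass derivative acts mainly
on the Boltzmann factor. Hence
\begin{equation}
\Delta m_N^{(2)}\simeq-\frac{3\mpi^2T^2}{64\pi^3\fpi^4}
\left(\frac{\mpi^2}{m_N}-\fpi^2\,{\cal T}(\mpi)\right)e^{-2\mpi/T}.
\end{equation}

\section{Chiral Limit}

For $\mpi=0$ the tadpole terms in (\ref{main}) vanish, and all the $c_i$ drop
out. There is thus no term $c_iT^6/\fpi^4$, although power counting allows one.
Define
\begin{equation}
b_0=1+\frac23g^4,\qquad b_1=1+\frac23g^2+\frac23g^4 .
\end{equation}
With $B=1$ and $S=s^2-2xy$, (\ref{R}) reduces to an integral that is done in
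the appendix,
\begin{equation}
\Delta m_N^{(2)}=\frac{12b_1}{m_N}\int_k\!\int_q\frac{x^2y^2}{s^2}
=-\frac{\pi^2b_1T^6}{14m_N\fpi^4}
\left(\frac{37}{84}-\gamma_E-252\,\zeta'(-5)\right),\label{m2chi}
\end{equation}
where $\gamma_E$ is Euler's constant.

We also need ${\cal T}$ through order $\omega^4$. Let $z$ be the cosine of the
laboratory angle, so that the outgoing energy obeys
$1/\omega'=1/\omega+(1-z)/m_N$. The squared tree amplitude, summed over spin and
isospin, is invariant under crossing, $(\omega,\omega')\to(-\omega',-\omega)$.
At fixed $z$ it is therefore even in $\nu=(\omega+\omega')/2$, and has no $\nu^3$
term. Its leading term follows from the amplitude $s\psi_2/4\fpi^2$ at $s=0$. Thus
\[
\frac{d\sigma}{d\Omega}=\Big(\frac{\omega'}{\omega}\Big)^2
\frac{\nu^2}{64\pi^2\fpi^4}\left[2(1-g^2z)^2+g^4(1-z^2)\right]+{\cal O}(\omega^4).
\]
Here and below, remainders are understood up to logarithms. Loops and pion
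production also start at $\omega^4$, so
\begin{equation}
\sigma_{\rm tot}=\frac{\omega^2}{8\pi\fpi^4}
\left(b_0-\frac{3b_1\omega}{m_N}\right)+{\cal O}(\omega^4).\label{sig}
\end{equation}

The forward amplitude is analytic in the upper half plane and satisfies
${\cal T}(-\omega^*)={\cal T}(\omega)^*$. At one loop it is therefore a sum of terms
$(i\omega)^j[\alpha_j+\beta_j\ln(-i\omega)]$ with real coefficients. The optical
theorem and (\ref{sig}) fix $\alpha_3$, $\beta_3=0$ and $\beta_4$, giving
\begin{equation}
{\cal T}=\frac{2c_2\omega^2}{\fpi^2}+\frac{ib_0\omega^3}{8\pi\fpi^4}
+\frac{3b_1\omega^4}{4\pi^2m_N\fpi^4}\ln\frac{-i\omega}{\Lambda}
+{\cal O}(\omega^5).\label{amp}
\end{equation}
The scale $\Lambda$ stands for $\alpha_4$. It is a low-energy constant of
scattering in the vacuum.

The functional equation of the zeta function gives
\[
\int_0^\infty d\omega\,\omega^5n\ln\frac\omega\Lambda
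=\frac{8\pi^6T^6}{63}\left(\ln\frac{2\pi T}{\Lambda}+252\,\zeta'(-5)\right).
\]
We insert (\ref{amp}) into (\ref{vir}), and add (\ref{gam}) and (\ref{m2chi}).
The constant $\zeta'(-5)$ cancels between the two virial orders. With
$\int d\omega\,\omega^4n(1+n)=4\pi^4T^5/15$, we arrive at
\begin{align}
\Delta m_N&=-\frac{\pi^2c_2T^4}{10\fpi^2}
-\frac{\pi^2b_1T^6}{14m_N\fpi^4}
\left(\ln\frac{2\pi T}{\Lambda}-\gamma_E+\frac{37}{84}\right)+{\cal O}(T^7),
\label{mchi}\\
\gamma_N&=\frac{\pi b_0T^5}{20\fpi^4}-\frac{\pi^3b_1T^6}{14m_N\fpi^4}
+{\cal O}(T^7).\label{gchi}
\end{align}
All parameters take their chiral limit values.

The absence of a $T^2$ shift is known from \cite{LS}, and the leading term of each
line follows from two-body scattering. The absence of a $T^5$ shift and the
complete $T^6$ terms require $\Omega^{(2)}$. Since $\zeta'(-5)=-5.730\times10^{-4}$,
the bracket in (\ref{m2chi}) is only $0.008$. The second virial term in the mass is
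thus equivalent to a change of $\Lambda$ by less than one percent.

\section{$\Delta$ Resonance}

So far the isobar has entered only through the low-energy constants. At
temperatures of practical interest it is excited by thermal pions and dominates
$\Omega^{(1)}$ \cite{LS,KZ}. We now keep it as a field and count
$\mu=m_\Delta-m_N$ as order $p$ \cite{SSE}. Through order $p^5$,
$\Omega^{(2)}$ then involves only static baryons and leading vertices.

The axial coupling becomes $X^{ia}\partial_i\phi^a/D$. Between baryons of equal
spin and isospin $J$, we normalize it by
\begin{equation}
\langle J'm'\alpha'|X^{ia}|Jm\alpha\rangle=3g_{JJ'}\sqrt{\frac{2J+1}{2J'+1}}\,
(Jm,1i|J'm')\,(J\alpha,1a|J'\alpha'),
\end{equation}
with $g_{JJ'}=g,\ g_*,\ g_\Delta$ for $NN$, $N\Delta$ and $\Delta\Delta$.
In terms of the form factor $F$ of \cite{KZ}, $g_*^2=8F^2/9$.

After the angular average, a loop $J\to J'\to J$ carries the factor
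$3k^2g_{JJ'}^2(2J'+1)/(2J+1)$. The one-loop self-energy is thus
\begin{equation}
\Sigma(E)=3\int_kk^2\,r(E+x),\qquad r(x)=\frac{g^2}{x}+\frac{2g_*^2}{x-\mu}.
\label{one}
\end{equation}
For $\mpi=0$, $\Sigma(0)$ reproduces the pole part of the mass shift and the damping
rate in section 4 of \cite{KZ}.

At two loops the tadpoles again replace $\mpi$ by $m_T$. Differentiating the
factor $k^3$ in (\ref{one}) gives $-18g_*^2\mpi^2I\int_k1/(x-\mu)$. The graph with
two $v_0$ vertices is the $g=0$ part of (\ref{static}). Graphs with one $v_0$
vanish as before.

There remain the graphs with four axial vertices and successive states
$J_1,J_2,J_3$, of excitation energies $\mu_1,\mu_2,\mu_3$. The nested graph has
$J_3=J_1$, and its weight is the product of two loop factors. In the crossed
graph the pions leave in the opposite order. This brings in one recoupling
coefficient for spin and the same one for isospin. With $U^{J_2}_{J_1J_3}$ the square
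of that coefficient, the two integrands add to
\[
9k^2q^2\,\frac{2J_2+1}{2}\,
\frac{g_{\frac12J_1}g_{J_1J_2}g_{J_2J_3}g_{J_3\frac12}}{(x-\mu_1)(s-\mu_2)}
\left(\frac{\delta_{J_1J_3}}{x-\mu_1}+\frac{U^{J_2}_{J_1J_3}}{y-\mu_3}\right).
\]
For $J_1=J_3=\frac12$ the recoupling coefficient is the ratio of
$\sigma^j\Pi^{ij}\sigma^i$ to $\sigma^i\Pi^{jj}\sigma^i$. Here $\Pi^{ij}$ projects
on spin $J_2$, and equals $\sigma^i\sigma^j/3$ or $\delta^{ij}-\sigma^i\sigma^j/3$.
The ratio is $-1/3$ or $2/3$, and orthogonality fixes the other entries:
\begin{equation}
U^{1/2}=\frac19\begin{pmatrix}1&8\\8&1\end{pmatrix},\qquad
U^{3/2}=\frac19\begin{pmatrix}4&5\\5&4\end{pmatrix}.
\end{equation}

Define the two-component vectors
\[
u(x)=\Big(\frac{g^2}{x},\ \frac{g_*^2}{x-\mu}\Big),\qquad
w(x)=\Big(\frac{gg_*}{x},\ \frac{g_*g_\Delta}{x-\mu}\Big).
\]
Adding $\Sigma(0)\Sigma'(0)$ from the pole condition, we find
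\begin{align}
\Omega^{(2)}&=9\int_k\!\int_qk^2q^2\,{\cal K}
-18g_*^2\mpi^2I\int_k\frac1{x-\mu}
-\frac{3i}{32\pi^3\fpi^4}\int d\omega\,k^2\omega^2n^2+{\cal O}(p^6),\label{del}\\
{\cal K}&=\frac{u(x)\cdot[u(x)+U^{1/2}u(y)]}{s}
+2\,\frac{w(x)\cdot[w(x)+U^{3/2}w(y)]}{s-\mu}+r'(x)\,r(y).\nonumber
\end{align}
All denominators carry $+i0$. The kernel is the boundary value of a function
analytic for ${\rm Im}\,x>0$ and ${\rm Im}\,y>0$, so it is a well defined
distribution. We take $\mu$ away from the thresholds $\mpi$ and $2\mpi$. No width
has to be assigned to the isobar, since its self-energy is generated by the nested
graphs. For $g_*=0$, (\ref{del}) reduces to (\ref{static}). For $g_*\neq0$ it has a
real part already at order $p^5$.

For $T,\mpi\ll\mu$ we may expand ${\cal K}$. The coefficient of $\mu^{-j}$ is
homogeneous of degree $j-3$, so only odd $j$ contribute to the mass. We symmetrize
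in the two lines and drop odd terms. At $j=1$ the three terms of ${\cal K}$ give
$0$, $-2g^2g_*^2/x^2$ and $2g^2g_*^2/x^2$. They cancel, as the insertions of $H_c$
did. At $j=3$ they give, in units of $g_*^2/9$,
\[
10g_*^2+8g^2,\qquad
20gg_\Delta-26g_\Delta^2-34g^2-18g^2\frac{y^2}{x^2},\qquad
36g_*^2+18g^2\frac{y^2}{x^2}.
\]
For massless pions $\int_kk^2=\pi^2T^4/120\fpi^2$, and the real part of
(\ref{del}) begins with
\begin{equation}
\frac{g_*^2}{\mu^3}\left(46g_*^2-26g^2-26g_\Delta^2+20gg_\Delta\right)
\left(\frac{\pi^2T^4}{120\fpi^2}\right)^2 .
\end{equation}
In this limit the static isobar enters the first virial term at order $T^4$,
but the second only at order $T^8$.

\section{Large $N_c$ Limit}

With $g\sim N_c$ and $\fpi^2\sim N_c$, individual terms of (\ref{del}) grow as
$N_c^2$. They must cancel, which tests the kernel. At large $N_c$ the $g_{JJ'}$ are
equal up to relative order $1/N_c^2$. The baryons form a rotational band with
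energies $\frac13\mu[J(J+1)-\frac34]$ and $\mu\sim1/N_c$ \cite{NC}. We keep $T$ and
$\mpi$ fixed. The state $J=\frac52$ adds to ${\cal K}$ the term
\[
\frac{3g^4}{s-8\mu/3}\left(\frac1{(x-\mu)^2}+\frac1{(x-\mu)(y-\mu)}\right).
\]

We expand in $\mu$, using the fact that each row of $U$ sums to one. The terms of
order $N_c^2$ and $N_c$ come from
\begin{align*}
\frac{\cal K}{g^4}={}&\frac9s\left(\frac1{x^2}+\frac1{xy}\right)-\frac9{x^2y}\\
&+\mu\left[\frac{12}{sx^2y}+\frac6s\left(\frac2{x^3}+\frac1{x^2y}+\frac1{xy^2}\right)
-\frac{12}{x^3y}-\frac6{x^2y^2}\right]+\dots
\end{align*}
The first line vanishes identically. The second vanishes when symmetrized in $x$
and $y$.

The terms of order $N_c^0$ come from $\mu^2$ and from the corrections to $g_{JJ'}$.
They have odd degree in $(x,y)$, so they give no real part. As $\mu<\mpi$, the
imaginary part arises from the middle denominator alone. After symmetrization it is
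\[
{\rm Im}\,{\cal K}=-\frac{\pi g^4}{2}\sum_{J_1J_2J_3}\frac{2J_2+1}{2}\,
U^{J_2}_{J_1J_3}\,\delta(x+y-\mu_2)
\left(\frac1{x-\mu_1}+\frac1{y-\mu_3}\right)^2 .
\]
The bracket tends to $(\mu_1+\mu_3-\mu_2)/x^2$, and the corrections to $g_{JJ'}$
are subleading in it. The states $J_2=\frac12,\frac32,\frac52$ contribute
$\frac{20}9,\frac{16}9,\frac{12}9$ to the sum, in units of
$\mu^2\delta(x+y)/x^4$. The last two terms of (\ref{del}) vanish as
$N_c\to\infty$. Hence, at this chiral order,
\begin{equation}
\Delta m_N^{(2)}={\cal O}(1/N_c),\qquad
\gamma_N^{(2)}=\frac{3g^4\mu^2}{8\pi^3\fpi^4}\int_{\mpi}^\infty d\omega\,
\frac{k^6}{\omega^4}\,n^2+{\cal O}(1/N_c).
\end{equation}
The second virial term in the mass is suppressed relative to the first, which is of
order $N_c^0$ \cite{KZ}. The second virial term in the damping rate is of order
$N_c^0$.

\section{Conclusion}

We have carried the virial expansion of the nucleon pole to second order.
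Without the isobar, (\ref{main}) and (\ref{gam}) complete the mass shift and
damping rate through order $p^6$ for any $\mpi/T$. For massless pions they lead to
the low temperature theorems (\ref{mchi}) and (\ref{gchi}). In that limit the large
couplings $c_i$, which carry the effect of the $\Delta$, are absent from the second
virial term. The first order formula for the mass is then more accurate than power
counting suggests. With the isobar, (\ref{del}) completes the expansion through order
$p^5$.

These results are coefficients of the chiral expansion for a nucleon at rest.
Sections 2 and 3 apply when thermal pion energies lie well below $\mu$. Section 4
removes that restriction, but neglects recoil and treats the isobar width
perturbatively. Both effects may be sizeable near $T\sim\mpi$, and we have not
evaluated the integrals numerically there.

\section*{Appendix}

{\it Recoil graphs.}
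We cut each graph between the two factors of $O$. Let $\chi_j$ be the amplitude on
one side, with $O$ included and $j$ pion legs attached. From (\ref{psi}),
\[
\chi_1=K\psi_1-igx\tau^a=-\frac{ig\mpi^2}{x}\,\tau^a ,
\]
whose square gives the last term of (\ref{E1}). At two loops, zero, one or two
lines cross the cut. If none crosses, each side is linear in a pion momentum and
averages to zero.

If two lines cross, we need
\[
\chi_2=(K+Q)\psi_2+(Q-K)\eta+g^2\Big[\frac yxK(\delta-\eta)+\frac xyQ(\delta+\eta)\Big]
=\chi_\delta\,\delta+\chi_\eta\,\eta .
\]
Define $Y=(K+Q)L=(k^2+\lambda)Q-(q^2+\lambda)K$ and
$V=(y^2-\lambda)K+(x^2-\lambda)Q$. Then
\begin{align*}
\chi_\delta&=\frac{g^2}{xy}\Big(V-\frac dsY\Big),\\
\chi_\eta&=\frac2s\Big(1-\frac{g^2\lambda}{xy}\Big)(xQ-yK)
+\frac{g^2\mpi^2}{xy}(Q-K).
\end{align*}
We write $\doteq$ for equality under $\int_k\int_q$. With $W=k^2q^2-\lambda^2$, the
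squares follow from
\begin{gather*}
Y^2=W(S+2\lambda),\qquad \tfrac12\{V,Y\}=Wds,\qquad
V^2\doteq\tfrac23k^2q^2(S+4\mpi^2)+\mpi^4S,\\
(xQ-yK)^2=(xy-\mpi^2)s^2-xy(S+2\lambda),\\
\tfrac12\{xQ-yK,\,Q-K\}=s\,(xy-\mpi^2-\lambda).
\end{gather*}
They are
\begin{align*}
\chi_\delta^2\doteq{}&\frac{g^4\mpi^4S}{x^2y^2}-\frac83g^4B\,\frac{xyS}{s^2},\\
\chi_\eta^2\doteq{}&\frac{g^4\mpi^4S}{x^2y^2}
-4\Big(1+\frac{g^4B}{3}\Big)\Big(\frac{xyS}{s^2}+\mpi^2\Big)
+\frac{16g^2k^2q^2}{3s^2}+4g^2\mpi^2\Big(1+\frac{g^2B}{3}\Big).
\end{align*}
The contribution to the integrand of $2m_NR$ is
\begin{equation}
\tfrac12\tilde\chi_2\chi_2=\tfrac32\chi_\delta^2+3\chi_\eta^2 .\label{a1}
\end{equation}

If one line crosses, line 2 closes on one side. Omitting the reducible orderings,
it closes either at a $v_\mu$ shared with line 1, or at an $a_\mu$ after both lines
have been absorbed. Thus
\[
\chi_3=\int_q\sum_b\left[\Big(\frac yxK-Q\Big)\eta\,\psi_1(2)
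+\frac{ig}{x}(xy-KQ)\,\tau^b\psi_2\right].
\]
After the angular average the first term is odd in $y$. In the second we use
$\sum_b\tau^b\delta=\tau^a$ and $\sum_b\tau^b\eta=-2\tau^a$. This leaves
\[
\chi_3=-2ig\tau^a\int_qy\,\frac ds\Big(1+\frac23g^2B\Big).
\]
Symmetrization gives $yd/(xs)\doteq-d^2/(2xy)\doteq1$, so
\begin{equation}
\tilde\chi_1\chi_3+\tilde\chi_3\chi_1\doteq12g^2\mpi^2\Big(1+\frac23g^2B\Big).
\label{a2}
\end{equation}

Finally, the recoil part of $E_1\Sigma'$ contributes
$-9g^4\mpi^4S/(2x^2y^2)$. This cancels the $\mpi^4$ terms of (\ref{a1}). The rest of
(\ref{a1}), added to (\ref{a2}), gives (\ref{R}).

\medskip\noindent{\it Comparison with the vacuum mass.}
The same integrands control the leading ultraviolet logarithms at $T=0$. This
provides a check, which is not used in the derivation. The two-loop nucleon mass
contains the scheme independent term \cite{SDGS}
\begin{equation}
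-\frac{3\mpi^6\ln^2\mpi}{256\pi^4\fpi^4}
\left(\frac{g^2}{m_N}-6c_1+c_2+4c_3\right).\label{k7}
\end{equation}
Replace $n$ by $\frac12$ and let $\ell=\mpi^2\ln\mpi^2/64\pi^2\fpi^2$. The
logarithmic part of $\int_k(x/\mpi)^j$ is $-2\ell,\ \ell,\ \ell/4,\ \ell/8$ for
$j=-2,0,2,4$, and zero for lower $j$. The double logarithm is found by expanding
for $|x|\gg|y|$ and inserting these moments. In units of $\mpi^2\ell^2$,
\[
\frac{k^2q^2}{s^2}\to-\frac32,\qquad\frac{xyS}{s^2}\to-1,\qquad
\frac{xySB}{s^2}\to9,\qquad\mpi^2B\to9 .
\]
The integrand of (\ref{R}) becomes
$(-12g^2+6-36g^4)+(12g^2-6+36g^4)=0$. The tadpoles give
\[
4\ell E_1-24c_1\mpi^2\ell^2=-12\mpi^2\ell^2\left(\frac{g^2}{m_N}-6c_1+c_2+4c_3\right),
\]
which equals (\ref{k7}). The agreement tests the $g^0$, $g^2$, $g^4$ and $c_i$ terms
of (\ref{main}) separately.

\medskip\noindent{\it The massless integral.}
Expanding the Bose factor in exponentials gives
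$\int_kx^2e^{ixt}=3\pi^2T^4h(\xi)/8\fpi^2$, where $\xi=\pi Tt$ and
\[
h(\xi)=\sum_{j\neq0}\frac1{(\xi-i\pi j)^4}
=\frac83\sum_{j\ge1}j^3e^{-2j\xi}-\frac1{\xi^4}.
\]
By (\ref{time}),
\begin{equation}
\int_k\!\int_q\frac{x^2y^2}{s^2}
=-\frac{9\pi^2T^6}{64\fpi^4}\int_0^\infty d\xi\,\xi\,h^2 .\label{a3}
\end{equation}
We insert $\xi^\varepsilon$ and continue each term of $h^2$ analytically in
$\varepsilon$. The pure power gives zero. Using
$\sum_{j=0}^Nj^3(N-j)^3=N^7/140+N^3/60-N/42$, the other two terms give
\begin{align*}
\int_0^\infty d\xi\,\xi^{1+\varepsilon}h^2={}&
\frac{16}{9}\,2^{-\varepsilon}\,\Gamma(2+\varepsilon)
\left[\frac{\zeta(\varepsilon-5)}{140}+\frac{\zeta(\varepsilon-1)}{60}
-\frac{\zeta(1+\varepsilon)}{42}\right]\\
&-\frac{64}{3}\,2^{-\varepsilon}\,\Gamma(\varepsilon-2)\,\zeta(\varepsilon-5).
\end{align*}
With $\zeta(-1)=-1/12$ and $\zeta(-5)=-1/252$, the poles at $\varepsilon=0$ cancel
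and
\[
\int_0^\infty d\xi\,\xi\,h^2
=\frac8{189}\left(\frac{37}{84}-\gamma_E-252\,\zeta'(-5)\right).
\]
Inserting this in (\ref{a3}) yields (\ref{m2chi}).

\end{document}
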